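# A SHORT PROOF OF THE $L^p$ DECAY OF SMOOTH SOLUTIONS TO PARTIALLY DISSIPATIVE HYPERBOLIC SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini, Hanouzet and Natalini proved that, under the Shizuta–Kawashima condition, small smooth solutions of entropy dissipative balance laws in $\mathbb R^m$ decay in $L^p$ like the heat kernel, together with all their derivatives, for $p\in[\min\{m,2\},\infty]$. We give a short proof of this theorem and of the faster decay of the dissipative variables. It uses no perturbation theory of eigenvalues, contour integrals or dyadic decompositions. The one-dimensional $L^1$ bound follows from the fact that a matrix commutes with its exponential. The nonlinear argument rests on one inequality, valid for all dimensions and all orders of derivatives.

## 1. Introduction

This paper concerns the large time behavior of solutions to the system of balance laws

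$$u_t+\sum_{\alpha=1}^m f_\alpha(u)_{x_\alpha}=g(u)=\begin{pmatrix}0\\ q(u)\end{pmatrix},\qquad u(0,x)=u_0(x). \tag{1.1}$$

Here $x\in\mathbb R^m$, the unknown $u=(u_1,u_2)$ takes values in a neighborhood $\Omega$ of the origin of $\mathbb R^{n_1}\times\mathbb R^{n_2}$, and $f_\alpha,g$ are smooth and vanish at the origin.

Suppose that the system has a strictly convex, strictly dissipative entropy and satisfies the Shizuta–Kawashima condition. Then small smooth data give global solutions [7, 17]. The main theorem of Bianchini, Hanouzet and Natalini [3, Theorem 5.4 and Remark 5.5] states that, for sufficiently smooth data which are small in $L^1\cap H^{[m/2]+2}$,

$$\|\nabla^ku(t)\|_{L^p}=O\big(t^{-\frac m2(1-\frac1p)-\frac k2}\big),\qquad k\ge0,\quad \min\{m,2\}\le p\le\infty .$$

They also show that the dissipative variables gain a factor $t^{-1/2}$ [3, Theorem 5.6 and Remark 5.7]. We prove these statements, with the same hypotheses and the same norms of the data, in Theorems 5.1 and 5.2. In Theorem 5.1 the constants no longer depend on higher norms of the data, and the $L^2$ estimate loses no derivative. Global existence is obtained along the way.

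There are two simplifications. The first concerns $p<2$. In [3] this range rests on a pointwise description of the one-dimensional Green kernel, which requires successive reductions of the spectral projectors, control of their nilpotent parts, and a deformation of the Fourier integral into the complex plane. For an $L^1$ bound it is enough to know that each wave stays, in the mean square sense, within distance $\sqrt t$ of its characteristic. This is a bound on one $\xi$-derivative of the Fourier transform of the kernel, and Lemma 3.1 obtains it from a commutation identity.

The second concerns the nonlinear problem. An energy estimate bounds $\nabla^ku$ by its own low frequencies, and these are estimated by Duhamel's formula. We cut the time integral at $(1-\eta)t$, with $\eta$ depending on $k$, which makes the critical term small at every order. No induction on $k$ and no separate $L^\infty$ bootstrap are needed, and the dimension plays no role. All remaining estimates then follow by substitution.

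Let us place this among earlier results. Kawashima and Yong [8] obtained $L^2$ decay up to order $s-1$ for $H^s$ data by time-weighted energy estimates. Besov space versions are due to Xu and Kawashima [16], Crin-Barat and Danchin [5], and Shou, Xu and Zhang [13], and hypocoercive methods are developed in [2, 6]. These approaches to the nonlinear problem concern $p\ge2$. The proofs known to us of the $L^1$ bound for the general one-dimensional kernel [18, 3, 10] all expand the spectrum of the symbol.

Several of our tools are borrowed. The Lyapunov function of Lemma 2.1 comes from [12, 15]. The normal form, and the observation that the source acts on the kernel like a derivative, come from [3]. Combining a damping estimate with Duhamel's formula is an established method, see [11, 14]. So are the use of Carlson's inequality for multipliers [4] and the removal of off-diagonal terms at high frequencies [12, 1]. We have not found Lemma 3.1, or the resulting proof of the $L^1$ bound, in the literature.

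Section 2 contains the hypotheses and the basic bounds on the symbol. The linearized system is treated in Section 3 for $m=1$ and in Section 4 for general $m$. Section 5 proves the nonlinear theorems. Its last subsection, which is not needed for them, recovers the linear and Chapman–Enskog approximations of [3] for $m\ge3$ and shows that for $m=2$ they require a logarithmic correction. We do not reprove the other results of [3], such as the pointwise kernel bounds or the nonlinear parabolic approximation for $m=1$.

## 2. Structure of the system

We write $\|\cdot\|_p$ for the $L^p$ norm, $(\cdot,\cdot)$ for the Hermitian product, and $\nabla^ku$ for the array of all space derivatives of order $k$. The Fourier transform is unitary. Set

$$\langle t\rangle=1+t,\qquad \nu=[m/2]+1,\qquad \sigma_p=\tfrac m2\big(1-\tfrac1p\big),\qquad E_s=\max\{\|u_0\|_1,\|u_0\|_{H^s}\}.$$

Positive constants $c,C$ may change from line to line. They depend only on the system and, for $C$, on the order of differentiation. Since $\langle t\rangle\le\langle s\rangle\langle t-s\rangle$, we have

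$$\int_0^te^{-c(t-s)}\langle s\rangle^{-\gamma}ds\le C_\gamma\langle t\rangle^{-\gamma},\qquad\gamma\ge0. \tag{2.1}$$

### 2.1. Entropy and the conservative-dissipative form

The hypotheses are those of [3]. There is a smooth entropy $\mathcal E$ with $\mathcal E'(0)=0$, $\mathcal E''$ positive definite and every $\mathcal E''f_\alpha'$ symmetric. It is strictly dissipative: $q(u)=\mathcal D(u)\mathcal E_{u_2}(u)$, where $\mathcal D(0)$ is negative definite but not necessarily symmetric. Finally, for $\xi\neq0$, no eigenvector of $\sum\xi_\alpha f_\alpha'(0)$ lies in $\ker g'(0)$.

Write $\mathcal E''(0)=M^TM$ with $M$ block lower triangular, and take $Mu$ as the unknown. The form (1.1) is preserved, the Hessian of the entropy at $0$ becomes $I$, and $g'(0)$ becomes

$$M\operatorname{diag}(0,\mathcal D(0))M^T=\operatorname{diag}\big(0,M_{22}\mathcal D(0)M_{22}^T\big).$$

We call the new unknown $u=(u_c,u_d)$. Two choices of $M$ differ by a block diagonal orthogonal factor, so these are the conservative and dissipative variables of [3] up to isometries. Put

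$$A_\alpha=f_\alpha'(0),\quad A(\xi)=\sum_\alpha\xi_\alpha A_\alpha,\quad B=g'(0),\quad P=\operatorname{diag}(I_{n_1},0),\quad Q=I-P.$$

We shall use only the following properties.

**(H1)** There is a smooth symmetric matrix $S(u)$, with $S(0)=I$, such that every $S(u)f_\alpha'(u)$ is symmetric. Moreover $B=\operatorname{diag}(0,D)$, and $\operatorname{Re}(Bz,z)\le-d|Qz|^2$ for some $d>0$.

**(H2)** If $\xi\ne0$ and $z$ is an eigenvector of $A(\xi)$, then $Qz\neq0$.

### 2.2. The Shizuta–Kawashima condition and the symbol

Let $A$ be a real symmetric matrix with distinct eigenvalues $a_j$ and spectral projectors $\Pi_j$. Every matrix $X$ splits as

$$X=X^\natural+[A,X^\flat],\qquad X^\natural=\sum_j\Pi_jX\Pi_j,\qquad X^\flat=\sum_{j\ne l}\frac{\Pi_jX\Pi_l}{a_j-a_l}, \tag{2.2}$$

and $X^\natural$ commutes with $A$. For $A=A(\omega)$ with $|\omega|=1$, the matrix $Q^\flat$ is real and skew-symmetric. By (H2), $Q^\natural$ is positive definite, since $(Q^\natural z,z)=\sum_j|Q\Pi_jz|^2$.

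Set

$$L(\xi)=B-iA(\xi),\qquad G(t,\xi)=e^{tL(\xi)},\qquad \rho(\xi)=\frac{|\xi|^2}{1+|\xi|^2}.$$

**Lemma 2.1.** *There are Hermitian matrices $J(\xi)$, measurable in $\xi$, such that*

$$|J(\xi)|\le\frac{|\xi|}{2(1+|\xi|^2)},\qquad \operatorname{Re}\big((I+J)Lz,z\big)\le-c\rho|z|^2 .$$

*Proof.* For fixed $\omega$, the choice $K=Q^\flat$ makes $Q+[K,A(\omega)]=Q^\natural$ positive definite. The same $K$ works for nearby $\omega$. By compactness there are $\theta>0$ and a measurable, finitely valued, real skew-symmetric $K(\omega)$ with $[K(\omega),A(\omega)]\ge2\theta I-Q$.

For $\xi=r\omega$ and $\kappa>0$, put $J=-i\kappa r(1+r^2)^{-1}K(\omega)$. As $|Bz|\le C|Qz|$,

$$2\operatorname{Re}(JLz,z)\le-\kappa\rho\big([K,A(\omega)]z,z\big)+C\kappa\sqrt\rho\,|Qz||z|\le-\kappa\theta\rho|z|^2+C\kappa|Qz|^2 .$$

Add $2\operatorname{Re}(Lz,z)\le-2d|Qz|^2$ and take $\kappa$ small. ∎

Differentiating $|z|^2$ and $((I+J)z,z)$ along $z'=Lz$ gives

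$$|G(t,\xi)|\le\min\{1,Ce^{-c\rho(\xi)t}\}. \tag{2.3}$$

Variation of constants gives

$$G(t)-e^{tB}=-i\int_0^tG(t-s)A(\xi)e^{sB}ds=-i\int_0^te^{sB}A(\xi)G(t-s)\,ds. \tag{2.4}$$

Since $e^{sB}Q=Qe^{sB}$ has norm at most $e^{-ds}$, it follows that

$$|G(t,\xi)Q|+|QG(t,\xi)|\le C\big(|\xi|+e^{-ct}\big)e^{-c|\xi|^2t},\qquad|\xi|\le2. \tag{2.5}$$

Let $\Gamma(t)$ be the solution operator of the linearized system, whose symbol is $G(t,\cdot)$. Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. We split $\Gamma=\Gamma^\ell+\Gamma^h$, with symbols $\chi G$ and $(1-\chi)G$. By scaling, for $j\ge0$,

$$\big\||\xi|^je^{-c|\xi|^2t}\big\|_{L^2(|\xi|\le2)}\le C\langle t\rangle^{-\frac m4-\frac j2},\qquad \sup_{|\xi|\le2}|\xi|^je^{-c|\xi|^2t}\le C\langle t\rangle^{-\frac j2}. \tag{2.6}$$

### 2.3. Local solutions and calculus inequalities

Fix a closed ball $\Omega_0\subset\Omega$, centered at $0$, on which $|S(u)-I|\le1/4$. We use the classical local theory [9, Theorems 2.1 and 2.2]. If $s\ge\nu+1$ is an integer and $u_0\in H^s$ takes values in $\Omega_0$, there is a unique maximal solution

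$$u\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1}).$$

The time $T^*$ does not depend on $s$. It is infinite if $u$ stays in $\Omega_0$ and is bounded in $W^{1,\infty}$.

We also use Moser's inequalities [9, Proposition 2.1]. For $|\beta|=k\ge1$, $H$ smooth and $u$ with values in $\Omega_0$,

$$\begin{aligned}
\|\nabla^kH(u)\|_2&\le C_H\|\nabla^ku\|_2,\\
\|\nabla^k(ab)\|_2&\le C\big(\|a\|_\infty\|\nabla^kb\|_2+\|b\|_\infty\|\nabla^ka\|_2\big),\\
\|\partial^\beta(ab)-a\partial^\beta b\|_2&\le C\big(\|\nabla a\|_\infty\|\nabla^{k-1}b\|_2+\|b\|_\infty\|\nabla^ka\|_2\big).
\end{aligned} \tag{2.7}$$

Finally, the Gagliardo–Nirenberg inequality reads

$$\|v\|_p\le C\|v\|_2^{1-\vartheta}\|\nabla^\nu v\|_2^\vartheta,\qquad \frac{\vartheta\nu}2=\sigma_p-\sigma_2,\quad 2\le p\le\infty. \tag{2.8}$$

## 3. The Green kernel in one space dimension

In this section $m=1$ and $A=A_1$, so that $L=B-i\xi A$. Let $\|\varphi\|_{\mathcal M}$ be the norm on $L^1(\mathbb R)$ of the operator with symbol $\varphi$. Carlson's inequality states that

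$$\|\varphi\|_{\mathcal M}\le C\|\varphi\|_2^{1/2}\|(\partial_\xi+ia)\varphi\|_2^{1/2}\qquad\text{for every }a\in\mathbb R. \tag{3.1}$$

Indeed, if $h$ is the kernel, the Cauchy–Schwarz inequality on $\{|x-a|\le R\}$ and on its complement gives

$$\|h\|_1\le\sqrt{2R}\,\|h\|_2+\sqrt{2/R}\,\|(x-a)h\|_2.$$

Optimizing in $R$ and applying Plancherel's theorem yields (3.1).

We shall combine it with the formula

$$\partial_\xi G(t)=-i\int_0^tG(t-s)AG(s)\,ds. \tag{3.2}$$

### 3.1. Low frequencies

Let $\lambda_j$, $j\ge1$, be the distinct eigenvalues of the symmetric upper left block $A_{11}$. Let $P_j$ be its spectral projectors, extended by zero to the dissipative variables. Put also $P_0=Q$ and $\lambda_0=0$. Then

$$\sum_{j\ge0}P_j=I,\qquad (A-\lambda_j)P_j=QAP_j\quad(j\ge1).$$

**Lemma 3.1.** *For $|\xi|\le2$ and every $j\ge0$,*

$$\big|(\partial_\xi+i\lambda_jt)G(t,\xi)P_j\big|\le C(1+|\xi|t)e^{-c\xi^2t}.$$

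*Proof.* By (3.2), the matrix to be estimated is

$$-i\int_0^tG(t-s)(A-\lambda_j)G(s)P_j\,ds .$$

We show that the integrand is a sum of terms containing a factor $GQ$. For $j=0$ this is clear.

Let $j\ge1$. Multiply $LG=GL$ by $P$ on both sides. Since $PB=BP=0$, we get

$$PAGP=PGAP$$

for $\xi\neq0$, and by continuity for $\xi=0$. Hence

$$P(A-\lambda_j)GP_j=PG(A-\lambda_j)P_j=PGQAP_j.$$

Inserting $I=Q+P$ after $G(t-s)$, we can therefore write the integrand as

$$\big[G(t-s)Q\big](A-\lambda_j)G(s)P_j+G(t-s)P\big[G(s)Q\big]AP_j .$$

In all cases, (2.3) and (2.5) bound the integrand by $C(|\xi|+e^{-c(t-s)}+e^{-cs})e^{-c\xi^2t}$. Integrate in $s$. ∎

Let $\varphi_j=(i\xi)^k\chi G(t)P_j$. By (2.3), (2.6) and the lemma,

$$\|\varphi_j\|_2\le C\langle t\rangle^{-\frac k2-\frac14},\qquad\|(\partial_\xi+i\lambda_jt)\varphi_j\|_2\le C\langle t\rangle^{-\frac k2+\frac14}.$$

Applying (3.1) with $a=\lambda_jt$ and summing over $j$, we obtain $\|(i\xi)^k\chi G(t)\|_{\mathcal M}\le C\langle t\rangle^{-k/2}$.

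### 3.2. High frequencies

With the notation (2.2), set $L_0=B^\natural-i\xi A$ and $G_0(t)=e^{tL_0}$. We have

$$\operatorname{Re}(B^\natural z,z)\le-d(Q^\natural z,z)\le-c|z|^2 .$$

Since $B^\natural$ commutes with $A$, the symbol $G_0(t)$ defines the damped transport operator $v\mapsto\sum_je^{tB^\natural}\Pi_jv(\cdot-a_jt)$. As $\|\chi\|_{\mathcal M}<\infty$, we deduce

$$|G_0(t,\xi)|\le e^{-ct},\qquad\|(1-\chi)G_0(t)\|_{\mathcal M}\le Ce^{-ct}.$$

To compare $G$ with $G_0$, let $V=i\xi I+B^\flat$. By (2.2), the matrix $LV-VL_0=BB^\flat-B^\flat B^\natural$ does not depend on $\xi$. Integrating the $s$-derivative of $G(t-s)VG_0(s)$ gives

$$i\xi\big(G(t)-G_0(t)\big)=B^\flat G_0(t)-G(t)B^\flat+\int_0^tG(t-s)\big(BB^\flat-B^\flat B^\natural\big)G_0(s)\,ds .$$

For $|\xi|\ge1$ the right side is $O(e^{-ct})$, by (2.3). Its $\xi$-derivative is $O(\langle t\rangle^2)$, because $|G|,|G_0|\le1$ and $|\partial_\xi G|,|\partial_\xi G_0|\le|A|t$. Hence $\varphi=(1-\chi)(G-G_0)$ satisfies

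$$\|\varphi\|_2\le Ce^{-ct},\qquad \|\partial_\xi\varphi\|_2\le C\langle t\rangle^2.$$

By (3.1) with $a=0$, the norm $\|\varphi\|_{\mathcal M}$ decays exponentially. The two frequency ranges together give the following result.

**Theorem 3.2.** *If $m=1$ and (H1), (H2) hold, then for all $k\ge0$,*

$$\|\partial_x^k\Gamma^\ell(t)v\|_1\le C\langle t\rangle^{-k/2}\|v\|_1,\qquad\|\Gamma^h(t)v\|_1\le Ce^{-ct}\|v\|_1 .$$

## 4. Linear decay estimates in any dimension

Call an exponent $p$ *basic* if $p=2$, or if $p=m=1$. All other exponents will be reached by interpolation.

**Theorem 4.1.** *Assume (H1), (H2). Let $p$ be basic, $r\in\{1,p\}$ and $k\ge0$. Then*

$$\|\nabla^k\Gamma^\ell(t)v\|_p\le C\langle t\rangle^{\sigma_r-\sigma_p-\frac k2}\|v\|_r,\qquad\|\Gamma^h(t)v\|_p\le Ce^{-ct}\|v\|_p, \tag{4.1}$$

$$\|\nabla^k\Gamma^\ell(t)Qv\|_p+\|\nabla^kQ\Gamma^\ell(t)v\|_p\le C\langle t\rangle^{\sigma_r-\sigma_p-\frac{k+1}2}\|v\|_r . \tag{4.2}$$

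*Proof.* For $p=1$, (4.1) is Theorem 3.2. For $p=2$ it follows from (2.3), (2.6), Plancherel's theorem and $\|\hat v\|_\infty\le C\|v\|_1$. Next, (2.4) gives

$$\Gamma^\ell(t)Q=\Gamma^\ell(0)e^{tB}Q-\sum_\alpha\int_0^t\partial_{x_\alpha}\Gamma^\ell(t-s)A_\alpha e^{sB}Q\,ds ,$$

and a corresponding formula for $Q\Gamma^\ell(t)$. Since $|e^{sB}Q|\le e^{-ds}$, (4.2) follows from (4.1) and (2.1). ∎

## 5. Decay estimates for the nonlinear system

Set $F_0(u)=g(u)-Bu$, $F_\alpha(u)=A_\alpha u-f_\alpha(u)$ and $F=(F_0,\dots,F_m)$. Since $F_0=QF_0$, system (1.1) becomes

$$u_t+\sum_\alpha A_\alpha u_{x_\alpha}=Bu+N,\qquad N=QF_0(u)+\sum_\alpha F_\alpha(u)_{x_\alpha}.$$

Thus

$$u(t)=\Gamma(t)u_0+w(t),\qquad w(t)=\int_0^t\Gamma(t-s)N(s)\,ds. \tag{5.1}$$

Each term of $N$ carries either $Q$ or a derivative. Theorem 4.1 therefore gives, for $p$ basic, $r\in\{1,p\}$ and $0\le j\le k$,

$$\|\nabla^k\Gamma^\ell(\tau)N\|_p\le C\langle\tau\rangle^{\sigma_r-\sigma_p-\frac{k-j+1}2}\|\nabla^jF(u)\|_r . \tag{5.2}$$

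Moreover $F(u)=H(u)u$ with $H$ smooth and $H(0)=0$. So, for $u$ with values in $\Omega_0$ and $k\ge0$,

$$\|\nabla^kF(u)\|_1\le C\|u\|_2\|\nabla^ku\|_2,\qquad\|\nabla^kF(u)\|_2\le C\|u\|_\infty\|\nabla^ku\|_2 . \tag{5.3}$$

The second bound follows from (2.7). For the first, use Leibniz' rule, the Cauchy–Schwarz inequality, (2.7), and the interpolation inequality $\|\nabla^ju\|_2\|\nabla^{k-j}u\|_2\le\|u\|_2\|\nabla^ku\|_2$.

### 5.1. Decay in $L^p$

Let $u_0\in L^1\cap H^{\max\{k,\nu+1\}}$. Suppose that on an interval $[0,T]$, with $T<T^*$,

$$\|u(t)\|_{H^{\nu+1}}\le\varepsilon\langle t\rangle^{-1/4}. \tag{5.4}$$

The number $\varepsilon\le1$ will be fixed below, and is small enough for $u$ to stay in $\Omega_0$. By Sobolev's inequality, $a(t):=\|u(t)\|_{W^{1,\infty}}\le C\langle t\rangle^{-1/4}$. We estimate the finite quantity

$$M_k=\sup_{0\le t\le T}\langle t\rangle^{\frac m4+\frac k2}\|\nabla^ku(t)\|_2 ,$$

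with constants independent of $T$ and $\varepsilon$.

**5.1.1. Reduction to low frequencies.** Let $v=\nabla^ku$ and

$$Y(t)=\int(S(u)v,v)\,dx+\int(J\hat v,\hat v)\,d\xi,$$

so that $\frac12\|v\|_2^2\le Y\le\frac32\|v\|_2^2$. By (2.7) and (5.3),

$$v_t+\sum_\alpha f_\alpha'(u)v_{x_\alpha}=Bv+h,\qquad\|h\|_2\le Ca\|v\|_2 .$$

Multiply by $S(u)v$ and integrate by parts. At the top order of regularity this is justified by Friedrichs mollifiers, since the coefficients are Lipschitz. Using $|S(u)-I|+|u_t|+|\nabla u|\le Ca$, we find

$$\frac d{dt}\int(S(u)v,v)\,dx\le2\int(Bv,v)\,dx+Ca\|v\|_2^2=2\operatorname{Re}\int(L\hat v,\hat v)\,d\xi+Ca\|v\|_2^2 .$$

For the second part of $Y$ we use $\hat v_t=L\hat v+\widehat{\nabla^kN}$. Since $(1+|\xi|)|J(\xi)|\le1$, (5.3) gives

$$\big\|J\widehat{\nabla^kN}\big\|_2\le C\|\nabla^kF(u)\|_2\le Ca\|v\|_2.$$

Adding the two contributions and applying Lemma 2.1, we get

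$$Y'\le-c\int\rho|\hat v|^2d\xi+CaY .$$

Let $u^\ell$ have Fourier transform $\chi\hat u$. As $\rho\ge1/2$ for $|\xi|\ge1$, it follows that

$$Y'+\big(c-C\langle t\rangle^{-1/4}\big)Y\le C\|\nabla^ku^\ell\|_2^2 .$$

Whatever the size of $C$, we have $C\int_s^t\langle\tau\rangle^{-1/4}d\tau\le\frac c2(t-s)+C'$. Gronwall's lemma therefore gives

$$Y(t)\le Ce^{-ct/2}Y(0)+C\int_0^te^{-c(t-s)/2}\|\nabla^ku^\ell(s)\|_2^2\,ds,$$

and then, by (2.1),

$$M_k\le CE_k+C\sup_{0\le t\le T}\langle t\rangle^{\frac m4+\frac k2}\|\nabla^ku^\ell(t)\|_2 . \tag{5.5}$$

**5.1.2. The low frequencies.** The function $u^\ell$ is given by (5.1) with $\Gamma^\ell$ in place of $\Gamma$. By (4.1), the initial datum contributes at most $CE_0$ to the supremum in (5.5). We cut the time integral at $(1-\eta)t$, where $0<\eta\le1/2$, and apply (5.2) with $p=2$, $r=1$.

On $[0,(1-\eta)t]$ take $j=0$. Here $\langle t-s\rangle\ge\eta\langle t\rangle$, and (5.3), (5.4) give $\|F(u(s))\|_1\le C\varepsilon M_0\langle s\rangle^{-1/2}$. This part is bounded by

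$$C_{k,\eta}\,\varepsilon M_0\langle t\rangle^{-\frac m4-\frac{k+1}2}\int_0^t\langle s\rangle^{-1/2}ds\le C_{k,\eta}\,\varepsilon M_0\langle t\rangle^{-\frac m4-\frac k2}.$$

On $[(1-\eta)t,t]$ take $j=k$. Here $\langle s\rangle\ge\langle t\rangle/2$, so $\|\nabla^kF(u(s))\|_1\le C_k\varepsilon M_k\langle t\rangle^{-\frac14-\frac m4-\frac k2}$. Since $\frac m4+\frac12\ge\frac34$, this part is bounded by

$$C_k\varepsilon M_k\langle t\rangle^{-\frac14-\frac m4-\frac k2}\int_0^{\eta t}\tau^{-3/4}d\tau\le C_k\varepsilon\eta^{1/4}M_k\langle t\rangle^{-\frac m4-\frac k2}.$$

Inserting these bounds in (5.5), we arrive at

$$M_k\le C_kE_k+C_{k,\eta}\,\varepsilon M_0+C_k\,\varepsilon\eta^{1/4}M_k . \tag{5.6}$$

First take $k=0$ and $\eta=1/2$, and fix $\varepsilon$ so small that the last two terms are absorbed. This gives $M_0\le CE_0$. For any $k\ge1$, keep this $\varepsilon$ and choose $\eta$ with $C_k\eta^{1/4}\le1/2$. Then

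$$M_k\le CE_k . \tag{5.7}$$

In particular, (5.4) implies $\|u(t)\|_{H^{\nu+1}}\le C_*E_{\nu+1}\langle t\rangle^{-1/4}$ on $[0,T]$, for some $C_*\ge1$. Assume $E_{\nu+1}\le\delta:=\varepsilon/(2C_*)$. Then (5.4) holds for small $T$, and whenever it holds it also holds with $\varepsilon/2$. By continuity it holds on $[0,T^*)$. Hence $T^*=\infty$, and (5.7) is valid for every $T$.

By (2.8), the estimates (5.7) of orders $k$ and $k+\nu$ give the decay of $\nabla^ku$ in $L^p$ for $2\le p\le\infty$. In particular $\|u(t)\|_\infty\le CE_\nu\langle t\rangle^{-m/2}$.

**5.1.3. The Duhamel term and the $L^1$ estimate.** For $p\in\{1,2\}$, (5.3) now gives

$$\|\nabla^jF(u(t))\|_p\le CE_\nu E_j\langle t\rangle^{-\frac m2-\sigma_p-\frac j2}. \tag{5.8}$$

Let $p$ be basic. Apply (5.2) with $(r,j)=(1,0)$ on $[0,t/2]$ and with $(r,j)=(p,k)$ on $[t/2,t]$, and use (4.1) for $\Gamma^h$. Writing $F$ for $F(u(s))$, we obtain

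$$\begin{aligned}\|\nabla^kw(t)\|_p\le{}&C\langle t\rangle^{-\sigma_p-\frac{k+1}2}\int_0^{t/2}\|F\|_1ds+C\int_{t/2}^t\langle t-s\rangle^{-\frac12}\|\nabla^kF\|_p\,ds\\&+C\int_0^te^{-c(t-s)}\big(\|\nabla^kF\|_p+\|\nabla^{k+1}F\|_p\big)ds .\end{aligned}$$

Define

$$\mu(t)=\langle t\rangle^{-1/2}\Big(1+\int_0^t\langle s\rangle^{-m/2}ds\Big),$$

and note that $\langle t\rangle^{(1-m)/2}\le\mu(t)\le2$. By (5.8) and (2.1),

$$\|\nabla^kw(t)\|_p\le CE_\nu E_{k+1}\,\mu(t)\,\langle t\rangle^{-\sigma_p-\frac k2}. \tag{5.9}$$

For $p=m=1$, we add the bound (4.1) for $\Gamma(t)u_0$ and use $E_\nu\le\delta$. This estimates $\partial_x^ku$ in $L^1$, and Hölder's inequality covers $1<p<2$. The proof of the main theorem is complete.

**Theorem 5.1.** *Assume (H1), (H2). There is $\delta>0$, depending only on the system, such that the solution of (1.1) is global if $E_{[m/2]+2}\le\delta$. In that case, for all $k\ge0$ and $t\ge0$, and whenever the right side is finite,*

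$$\|\nabla^ku(t)\|_2\le C\langle t\rangle^{-\frac m4-\frac k2}E_k,$$

$$\|\nabla^ku(t)\|_p\le C\langle t\rangle^{-\frac m2(1-\frac1p)-\frac k2}E_{k+[m/2]+1},\qquad2\le p\le\infty. \tag{5.10}$$

*If $m=1$, then also*

$$\|\partial_x^ku(t)\|_1\le C\langle t\rangle^{-\frac k2}E_{k+1}+Ce^{-ct}\|\partial_x^ku_0\|_1,$$

*and (5.10) holds for $1\le p<2$ with $E_{k+1}+\|\partial_x^ku_0\|_1$ in place of $E_{k+1}$. The constants depend only on $k$ and on the system.*

### 5.2. The dissipative variables

The linear part $Q\Gamma(t)u_0$ is estimated by Theorem 4.1. The equation for $w$ gives

$$Qw(t)=\int_0^te^{(t-s)B}Q\Big(N-\sum_\alpha A_\alpha w_{x_\alpha}\Big)(s)\,ds .$$

Let $p$ be basic. By (5.8) and (5.9), the derivatives of order $k$ of the term in parentheses are bounded in $L^p$ by $CE_\nu E_{k+2}\langle s\rangle^{-\sigma_p-(k+1)/2}$. So, by (2.1),

$$\|\nabla^ku_d(t)\|_p\le C\big(E_0+E_\nu E_{k+2}\big)\langle t\rangle^{-\sigma_p-\frac{k+1}2}+Ce^{-ct}\|\nabla^ku_0\|_p .$$

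Interpolating as before, we obtain the improved rate for all exponents.

**Theorem 5.2.** *Under the assumptions of Theorem 5.1, for $2\le p\le\infty$,*

$$\|\nabla^ku_d(t)\|_p\le C(1+E_{k+\nu+2})\,\langle t\rangle^{-\frac m2(1-\frac1p)-\frac{k+1}2}E_{k+[m/2]+1}. \tag{5.11}$$

*If $m=1$, then also*

$$\|\partial_x^ku_d(t)\|_1\le C(1+E_{k+2})\,\langle t\rangle^{-\frac{k+1}2}E_{k+1}+Ce^{-ct}\|\partial_x^ku_0\|_1,$$

*and (5.11) holds for $1\le p<2$ with $E_{k+1}+\|\partial_x^ku_0\|_1$ in place of $E_{k+1}$.*

### 5.3. Linear and Chapman–Enskog approximations

Estimate (5.9) already compares $u$ with the solution of the linearized system. The linear Chapman–Enskog approximation $U$ is defined by

$$\hat U(t)=e^{t\Lambda(\xi)}\hat u_c(0),\qquad\Lambda(\xi)=-iA_{11}(\xi)+A_{12}(\xi)D^{-1}A_{21}(\xi),$$

where the $A_{jl}(\xi)$ are the blocks of $A(\xi)$.

For $|\omega|=1$, let $\tilde B(\omega)=A_{12}(\omega)D^{-1}A_{21}(\omega)$. Then

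$$\operatorname{Re}(\tilde Bz,z)\le-c|A_{21}(\omega)z|^2,\qquad|\tilde Bz|\le C|A_{21}(\omega)z| .$$

If $z$ is an eigenvector of $A_{11}(\omega)$, then $A_{21}(\omega)z\neq0$, since otherwise $(z,0)$ would violate (H2). The proof of Lemma 2.1 therefore applies with $A_{11}$, $\tilde B$, $A_{12}A_{21}$ in place of $A$, $B$, $Q$, and with $|A_{21}z|$ in place of $|Qz|$. It gives

$$\big|e^{\tau(\tilde B(\omega)-irA_{11}(\omega))}\big|\le Ce^{-c\tau r^2/(1+r^2)} .$$

Taking $\tau=|\xi|^2t$ and $r=1/|\xi|$, we get $|e^{t\Lambda}|\le Ce^{-c\rho t}$.

Now let $(y,z)=G(t,\xi)\hat u_0$ with $|\xi|\le1$, and introduce the effective variable $\psi=y+iA_{12}(\xi)D^{-1}z$ of [13]. The equations for $y$ and $z$ give

$$\psi'=\Lambda y+A_{12}D^{-1}A_{22}z=\Lambda\psi+O(|\xi|^2|z|).$$

Bounding $z$ by (2.5) and using variation of constants, we find

$$|y(t)-e^{t\Lambda}y(0)|\le C\big(|\xi|+|\xi|^3t\big)e^{-c|\xi|^2t}|\hat u_0| .$$

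For $|\xi|\ge1$, both $y(t)$ and $e^{t\Lambda}y(0)$ are $O(e^{-ct}|\hat u_0|)$. Hence

$$\big\|\nabla^k\big((\Gamma(t)u_0)_c-U(t)\big)\big\|_2\le CE_k\langle t\rangle^{-\frac m4-\frac{k+1}2}. \tag{5.12}$$

Together with (5.9) and (2.8), this proves the following.

**Theorem 5.3.** *Under the assumptions of Theorem 5.1, for $m\ge2$ and $2\le p\le\infty$,*

$$\|\nabla^k(u-\Gamma u_0)(t)\|_p+\|\nabla^k(u_c-U)(t)\|_p\le C(1+E_{k+\nu+1})\,\mu(t)\,\langle t\rangle^{-\sigma_p-\frac k2}E_{k+\nu}.$$

*Here $\mu(t)\le C\langle t\rangle^{-1/2}$ if $m\ge3$, and $\mu(t)=\langle t\rangle^{-1/2}(1+\log\langle t\rangle)$ if $m=2$.*

For $m\ge3$ these are Theorems 5.9 and 5.11 of [3]. For $m=2$ those theorems are stated without the logarithm. The next example shows that it cannot be removed. The same effect is known for convection-diffusion equations [19].

*Example 5.4.* Let $m=2$ and consider, for $u=(y,z)\in\mathbb R\times\mathbb R^2$,

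$$y_t+(y^2)_{x_1}+\operatorname{div}z=0,\qquad z_t+\nabla y=-z .$$

The hypotheses of Section 2.1 hold with $\mathcal E=|u|^2/2$. Let $\Phi(t)$ be the heat kernel and take $u_0=(b\Phi(1),0)$, with $b>0$ small and fixed. Constants may now depend on $b$. We have $U(t)=b\Phi(1+t)$, so that

$$\widehat{U^2}(s,\xi)=c_0\langle s\rangle^{-1}e^{-\langle s\rangle|\xi|^2/2},\qquad c_0>0 .$$

By Theorems 5.1 and 5.3, $\|(y^2-U^2)(s)\|_1\le C\langle s\rangle^{-3/2}(1+\log\langle s\rangle)$, which is integrable in $s$.

The entry $G_{11}$ solves

$$G_{11}'(t)=-|\xi|^2\int_0^te^{-(t-s)}G_{11}(s)\,ds,\qquad G_{11}(0)=1.$$

It is real and $|G_{11}|\le1$, so $G_{11}\ge1/2$ on $[0,t]$ if $|\xi|^2\langle t\rangle\le1/2$. For these $\xi$,

$$|\hat w_c(t,\xi)|=|\xi_1|\,\Big|\int_0^tG_{11}(t-s,\xi)\,\widehat{y^2}(s,\xi)\,ds\Big|\ge|\xi_1|\big(c\log\langle t\rangle-C\big).$$

Integrating the square over this disc gives $\|w_c(t)\|_2\ge c\,t^{-1}\log t$ for large $t$. By (5.12), the same lower bound holds for $\|(u_c-U)(t)\|_2$.
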